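\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Dwyer-Kan theorem without cells]{The Dwyer-Kan theorem for model categories, without cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chorny and White proved that an accessible functor of simplicial combinatorial model categories, preserving fibrant and cofibrant objects, induces a Quillen equivalence of the bifibrant-projective model categories of small functors if and only if it is an r-equivalence. We give a short proof which uses no cell decomposition of a cofibrant functor. Both implications follow from one observation: a cofibrant small functor may be tested against functors that are not small.
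\end{abstract}

\maketitle

\section*{Introduction}

The homotopy theory of diagrams of simplicial sets remembers a good deal about the indexing category. W.G.~Dwyer and D.~Kan, \cite[Thm.~2.1]{DK}, determined how much: a functor of small simplicial categories induces an equivalence of the homotopy theories of diagrams exactly when it is an \emph{r-equivalence}, that is, when it is a weak equivalence on mapping spaces and hits every object up to a homotopy retract. L.~Vok\v{r}\'{\i}nek, \cite{Vokrinek}, treated other enrichments.

B.~Chorny and D.~White, \cite[Thm.~5.8]{CW}, proved a version in which the indexing categories are simplicial combinatorial model categories, the diagrams are small functors, and weak equivalences are detected on the bifibrant objects. More recently Chorny and G.~Leoncini, \cite[Prop.~5.1]{CL}, gave a version for the projective model structures over approximately cocomplete categories.

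The purpose of this note is to simplify the proof of the Chorny-White theorem, which is Theorem~\ref{main} below. The argument in \cite{CW} replaces homotopy retracts by strict ones, analyzes the unit of the adjunction by transfinite induction over the cells of a cofibrant functor, and obtains the converse from a coend presentation of the derived counit. We need none of these steps. The first disappears if the retract is read in the homotopy category of simplicial sets. The other two are replaced by a single fact, Proposition~\ref{key}: if $F$ is cofibrant, then $\hom(F,-)$ preserves weak equivalences between fibrant functors, \emph{whether or not these are small}. We apply it once in each direction:
\begin{itemize}
\item to the functors $K^{\hom(-,A)}$, with $K$ a Kan complex, to show that the unit is a weak equivalence;
\item to the subfunctor of $\hom(B,-)$ formed by the maps factoring through some $fA$, to produce the retract.
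\end{itemize}
The proof uses only the axioms of the model categories of small functors, and nothing about their construction. It does not use the Dwyer-Kan theorem for small categories or any result of \cite{CW}.

The ingredients have familiar precedents. Mapping into $K^{\hom(-,A)}$ is the usual adjunction between weighted colimits and weighted limits, as in \cite[Ch.~18]{Hirschhorn} and \cite{Gambino}. The subfunctor argument is modelled on the classical fact that restriction of presheaves of sets is conservative precisely when every object is a retract of one in the image, \cite[A4.2.7(b)]{Johnstone}. Reduction to $\kappa$-presentable objects is the technique of J.~Smith and D.~Dugger, \cite{Dugger}. The division of the sufficiency proof into two statements, one about the unit and one about reflecting weak equivalences, is as in \cite{CW}.

We follow the numbering of the May 2018 version of \cite{CW}. There the statement of the theorem reads ``fibrant-projective'', whereas its proof concerns the bifibrant-projective structure. The latter is the correct reading, as Example~\ref{misprint} shows. Remark~\ref{fibrant} gives the criterion for the fibrant-projective structure as well.

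The paper is organized as follows. Section~\ref{prelim} recalls small functors and their Kan extensions. Section~\ref{bifib} recalls the model structure and proves Proposition~\ref{key}. The theorem is proved in Section~\ref{DK}.

\section{Preliminaries}\label{prelim}

Throughout, $\cat A$ and $\cat B$ are simplicial combinatorial model categories and $\sS$ is the category of simplicial sets. An object is \emph{bifibrant} if it is fibrant and cofibrant. We write $\hom$ for simplicial mapping spaces and put $R^A=\hom(A,-)$. Functors, natural transformations and Kan extensions are simplicial unless stated otherwise. Filtered colimits and presentability refer to the underlying categories. A functor is \emph{accessible} if it preserves $\kappa$-filtered colimits for some regular cardinal $\kappa$.

\begin{definition}
A functor $F\colon\cat A\to\sS$ is \emph{small} if it is the left Kan extension of its restriction to a small full subcategory $\cat C$. The small functors form a simplicial category $\sS^{\cat A}$.
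\end{definition}

For such $F$ and an arbitrary functor $X\colon\cat A\to\sS$, the universal property of the Kan extension, \cite[Thm.~4.38]{Kelly}, gives
\begin{equation}\label{restrict}
\hom(F,X)\cong\hom(F|_{\cat C},X|_{\cat C}).
\end{equation}
In particular $\hom(F,X)$ is a simplicial set even if $X$ is not small.

\begin{lemma}\label{cardinal}
There are arbitrarily large regular cardinals $\kappa$ such that
\begin{enumerate}
\item[(a)] $\cat A$ is locally $\kappa$-presentable, and $R^C$ preserves $\kappa$-filtered colimits for every $\kappa$-presentable $C$;
\item[(b)] every bifibrant object is a retract of a $\kappa$-filtered colimit of $\kappa$-presentable bifibrant objects.
\end{enumerate}
\end{lemma}

\begin{proof}
The $n$-simplices of $R^C(Y)$ are the maps $C\to Y^{\Delta^n}$. Right adjoints between locally presentable categories are accessible, \cite[1.66]{AR}, so (a) holds for all large $\kappa$.

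The cofibrant and fibrant replacements given by the small object argument in $\cat A$ are accessible ordinary functors, \cite[Prop.~2.3(i)]{Dugger}. Let $T$ be the first followed by the second. Then $T$ takes bifibrant values, and by the lifting axiom each bifibrant $A$ is a retract of $TA$. Like every accessible functor, $T$ preserves $\kappa$-filtered colimits and $\kappa$-presentable objects for arbitrarily large regular $\kappa$, \cite[Thm.~2.19]{AR}. For such $\kappa$, write $A=\colim_j C_j$ as a $\kappa$-filtered colimit of $\kappa$-presentable objects. Then $TA=\colim_j TC_j$, which gives (b).
\end{proof}

Let $\kappa$ be as in the lemma, and let $\cat A_\kappa$ be the essentially small full subcategory of $\kappa$-presentable objects. For any functor $X\colon\cat A\to\sS$, let $X_\kappa$ be the left Kan extension of $X|_{\cat A_\kappa}$. This is a small functor, and the natural map $X_\kappa\to X$ is an isomorphism on $\cat A_\kappa$. Being a weighted colimit of functors $R^C$ with $C\in\cat A_\kappa$, the functor $X_\kappa$ preserves $\kappa$-filtered colimits by (a).

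It follows that small and accessible functors $\cat A\to\sS$ are the same. Indeed, a small functor is a small weighted colimit of representable functors, which are accessible; and if $X$ preserves $\kappa$-filtered colimits, then $X_\kappa\cong X$.

Hence, for an accessible $f\colon\cat A\to\cat B$, the restriction $f^*$ preserves small functors. If $F\in\sS^{\cat A}$ is extended from $\cat C$, then $\Lan_fF$ is the left Kan extension of $F|_{\cat C}$ along $f|_{\cat C}$. It is small, and its universal property together with \eqref{restrict} gives
\begin{equation}\label{adjoint}
\hom(\Lan_fF,Y)\cong\hom(F,f^*Y)
\end{equation}
naturally in an \emph{arbitrary} functor $Y\colon\cat B\to\sS$. In particular we have an adjunction $\Lan_f\colon\sS^{\cat A}\rightleftarrows\sS^{\cat B}:\!f^*$, and $\Lan_fR^A=R^{fA}$.

\section{Bifibrant-projective model structure}\label{bifib}

\begin{definition}[{\cite[Def.~2.1]{CW}}]
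In the \emph{bifibrant-projective} model structure on $\sS^{\cat A}$, a map is a weak equivalence (resp., a fibration) if its component at every bifibrant object is a weak equivalence (resp., a Kan fibration).
\end{definition}

This structure exists by \cite[Prop.~2.8]{Chorny}, applied to $\cat A^{\mathrm{op}}$. That result provides a model structure with weak equivalences and fibrations detected on a full subcategory $\cat D$ of a cocomplete simplicial category, provided that for each object $C$ all maps from $C$ to objects of $\cat D$ factor through a fixed set of objects of $\cat D$. In our case choose $\kappa$ as in Lemma~\ref{cardinal} with $C\in\cat A_\kappa$. By (b), the bifibrant objects of $\cat A_\kappa$ supply such a set.

The model structure is simplicial: levelwise tensors, cotensors and pullbacks preserve accessibility, and the cotensor form of the axiom SM7 holds levelwise. If $A$ is bifibrant, then $R^A$ is cofibrant by Yoneda's lemma and fibrant by SM7 in $\cat A$.

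\begin{proposition}\label{key}
Let $F\in\sS^{\cat A}$ be cofibrant, and let $u\colon X\to Y$ be a map of functors $\cat A\to\sS$, not necessarily small. If $u_A$ is a weak equivalence of Kan complexes for every bifibrant $A$, then $\hom(F,X)\to\hom(F,Y)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Choose $\kappa$ as in Lemma~\ref{cardinal}, so large that $F$ is extended from a subcategory of $\cat A_\kappa$. By \eqref{restrict}, we may replace $u$ by $u_\kappa\colon X_\kappa\to Y_\kappa$. By (b), the component of $u_\kappa$ at a bifibrant object is a retract of a filtered colimit of components of $u$ at bifibrant objects, so it is a weak equivalence of Kan complexes. Thus $u_\kappa$ is a weak equivalence between fibrant objects of the simplicial model category $\sS^{\cat A}$. Such maps are preserved by $\hom(F,-)$, \cite[Cor.~9.3.3]{Hirschhorn}.
\end{proof}

\section{Dwyer-Kan theorem for model categories}\label{DK}

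\begin{definition}[{\cite[Def.~5.4]{CW}}]\label{r-equiv}
A functor $f\colon\cat A\to\cat B$ is an \emph{r-equivalence} if
\begin{enumerate}
\item $\hom(A,A')\to\hom(fA,fA')$ is a weak equivalence for all bifibrant $A,A'\in\cat A$;
\item for every bifibrant $B\in\cat B$ there are a bifibrant $A\in\cat A$ and maps $B\xrightarrow{i}fA\xrightarrow{r}B$ such that $ri$ lies in the component of $\id_B$ in $\hom(B,B)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Chorny-White]\label{main}
Let $f\colon\cat A\to\cat B$ be an accessible functor of simplicial combinatorial model categories which preserves bifibrant objects, for instance one preserving both fibrant and cofibrant objects. Then
\[
\Lan_f\colon\sS^{\cat A}\rightleftarrows\sS^{\cat B}:\!f^*
\]
is a Quillen pair for the bifibrant-projective model structures. It is a Quillen equivalence if and only if $f$ is an r-equivalence.
\end{theorem}

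\begin{proof}
Since $f$ preserves bifibrant objects, $f^*$ preserves fibrations and weak equivalences, so we have a Quillen pair. We work with the definition of a Quillen equivalence, \cite[Def.~1.3.12]{Hovey}: for $F$ cofibrant and $G$ fibrant, a map $\Lan_fF\to G$ is a weak equivalence if and only if its adjoint $F\to f^*G$ is.

\smallskip
\emph{Suppose that $f$ is an r-equivalence.} The adjoint of $p\colon\Lan_fF\to G$ is $f^*p\circ\eta$, where $\eta\colon F\to f^*\Lan_fF$ is the unit. So it suffices to show that $f^*$ reflects weak equivalences and that $\eta$ is a weak equivalence for cofibrant $F$.

Let $p$ be a map in $\sS^{\cat B}$ such that $f^*p$ is a weak equivalence, and let $B$ be bifibrant. Simplicial functors $\cat B\to\sS$ induce functors $\pi_0\cat B\to\Ho(\sS)$. By (2), the map $p_B$ is therefore a retract in $\Ho(\sS)$ of an isomorphism $p_{fA}$. Hence $p_B$ is a weak equivalence.

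Now let $F$ be cofibrant, $A$ bifibrant and $K$ a Kan complex. Consider the covariant functors $K_A=K^{\hom(-,A)}$ on $\cat A$ and $K_{fA}=K^{\hom(-,fA)}$ on $\cat B$, whose values are Kan complexes. The action of $f$ on mapping spaces gives a map $u\colon f^*K_{fA}\to K_A$, and by (1) it is a weak equivalence at every bifibrant object. There is a square
\[
\xymatrix@C=50pt{
\hom(F,f^*K_{fA})\ar[r]^-{u_*}\ar[d]_{\cong} & \hom(F,K_A)\ar[d]^{\cong}\\
K^{(\Lan_fF)(fA)}\ar[r]^-{K^{\eta_A}} & K^{F(A)}.
}
\]
The right map evaluates at $A$ and then at $\id_A$; it is an isomorphism by Yoneda's lemma. The left map is \eqref{adjoint} followed by the analogous isomorphism for $fA$. The square commutes because $f(\id_A)=\id_{fA}$. By Proposition~\ref{key} the top map is a weak equivalence. So $K^{\eta_A}$ is a weak equivalence for every Kan complex $K$, which implies that $\eta_A$ is a weak equivalence.

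\smallskip
\emph{Suppose that $\Lan_f\dashv f^*$ is a Quillen equivalence.} For bifibrant $A$, the functor $R^A$ is cofibrant and $\Lan_fR^A=R^{fA}$ is fibrant. Hence the adjoint $R^A\to f^*R^{fA}$ of the identity is a weak equivalence. This is (1).

Let $B$ be bifibrant and choose a cofibrant replacement $F\to f^*R^B$. Since $R^B$ is fibrant, the adjoint $\varepsilon\colon\Lan_fF\to R^B$ is a weak equivalence. Let $U\subset R^B$ be the subfunctor for which $U(Y)$ is the union, over all bifibrant $A$, of the images of the composition maps
\[
\hom(fA,Y)\times\hom(B,fA)\longrightarrow\hom(B,Y).
\]
At a bifibrant $A$, the inclusion $f^*U\to f^*R^B$ is the identity of the Kan complex $\hom(B,fA)$. By Proposition~\ref{key} and \eqref{adjoint}, the map
\[
\hom(\Lan_fF,U)\longrightarrow\hom(\Lan_fF,R^B)
\]
is a weak equivalence. Thus $\varepsilon$ is homotopic to a map factoring through $U$. Since $\varepsilon_B$ is surjective on components, so is $U(B)\to\hom(B,B)$. The component of $\id_B$ therefore contains a vertex of $U(B)$, that is, a composite $B\to fA\to B$ with $A$ bifibrant. This is (2).
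\end{proof}

We conclude with the \emph{fibrant-projective} structure, in which weak equivalences and fibrations are detected on all fibrant objects.

\begin{example}\label{misprint}
With Definition~\ref{r-equiv} unchanged, Theorem~\ref{main} fails for the fibrant-projective structures. Let $\cat A$ be the simplicial category $\sS$ with the model structure in which the cofibrations are the isomorphisms and every map is a trivial fibration. It is simplicial and combinatorial, all objects are fibrant, and only $\emptyset$ is cofibrant. The functor $f$ from $\cat A$ to the terminal category is accessible, preserves fibrant and cofibrant objects, and is an r-equivalence. But $R^{\Delta^0}=\mathrm{Id}_{\sS}$ is fibrant-projectively cofibrant, $\Lan_fR^{\Delta^0}=\Delta^0$ is fibrant, and the unit $\mathrm{Id}_{\sS}\to\Delta^0$ is not a weak equivalence at the fibrant object $\emptyset$.
\end{example}

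\begin{remark}\label{fibrant}
The theorem does hold if ``bifibrant'' is replaced by ``fibrant'' both in its statement and in Definition~\ref{r-equiv}. Take $T$ to be the fibrant replacement in Lemma~\ref{cardinal}. The only other change is in the converse implication, where $R^B$ need not be fibrant. Choose a weak equivalence $R^B\to G$ with $G$ fibrant.

For (1), take $B=fA$. The composite $R^A\to f^*R^{fA}\to f^*G$ and its second factor are weak equivalences, hence so is the first. For (2), use $G$ in place of $R^B$, and let $U\subset G$ be the union of the images of the maps $R^{fA}\times G(fA)\to G$ with $A$ fibrant. As before, $\pi_0U(B)\to\pi_0G(B)$ is onto. Since $\pi_0R^B\cong\pi_0G$ on fibrant objects, the class of $\id_B$ factors through some $fA$.
\end{remark}

\end{document}
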